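\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\riv}{^{\rho}}
\newcommand{\iv}{^{-1}}
\newcommand{\ld}{\backslash}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idk}{\mathfrak{k}}
\newcommand{\idm}{\mathfrak{m}}

\title[The Structure of PACC-Loops]
{The Structure of Power-Associative, Conjugacy Closed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $Q$ be a power-associative conjugacy closed loop (PACC-loop) with
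nucleus $N$. We show that the exponent of $Q/N$ divides $6$. This is
optimal; the previous bound was $12$. We also determine all pairs
$(Q/N,|N|)$ which arise from finite $Q$.

Up to isomorphism, the PACC-loops are exactly the subloops of the loops
$x*y=xy[e,x,y]$, where $e$ is a right $3$-Engel element of a group and
centralizes the commutator subgroup. We describe the free CC-loops and
the free PACC-loops explicitly. Finally, we prove the conjecture of
Kinyon and Kunen that the Moufang elements of a PACC-loop need not form
a subloop; the orders of the finite examples are exactly the multiples
of $81$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{conjugacy closed loop}, or \emph{CC-loop}, is a loop in which the
left multiplications and the right multiplications each form a set closed
under conjugation. In equations:
\[
xy\cdot z = xz\cdot (z\ld (yz)) \quad (\textsc{RCC})
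\qquad\qquad
z\cdot yx = ((zy)/z)\cdot zx \quad (\textsc{LCC})
\]
These loops are due to So\u{\i}kis \cite{SO} and to Goodaire and Robinson
\cite{GR}; for the general theory, see \cite{DRA1, DRA2, KKP, KUN}.
A \emph{PACC-loop} is a CC-loop in which every element generates a group.
We write $N=N(Q)$ for the nucleus of a loop $Q$, and $A=A(Q)$ for the
subloop generated by its associators. Our starting point is the following
pair of results.

\begin{theorem}[Basarab \cite{BAS}]
\label{thm:basarab}
In a CC-loop $Q$, the nucleus is normal and $Q/N$ is an abelian group.
\end{theorem}

\begin{theorem}[Kinyon and Kunen \cite{KK}]
\label{thm:KK}
In a PACC-loop $Q$, every twelfth power lies in $N$. If $Q$ is finite and
nonassociative, then $16\mid |Q|$ or $27\mid |Q|$.
\end{theorem}

We know of no later improvement of Theorem \ref{thm:KK}. The exponent $12$
was known to drop in special cases: to $6$ for $2$-generated PACC-loops
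with central associators (\cite{KK}, Corollary 5.4), and to $2$ for
CC-loops with the weak inverse property (\cite{BAS2}; see also \cite{DK}).
We obtain the optimal exponent in general.

\begin{theorem}
\label{thm:exponent}
If $Q$ is a PACC-loop, then $c^6\in N$ for all $c\in Q$, and $a^{12}=1$
for all $a\in A$. Neither exponent can be lowered.
\end{theorem}

In fact, both parts of Theorem \ref{thm:KK} are consequences of a complete
list of the possibilities for $Q/N$ and $|N|$.

\begin{theorem}
\label{thm:spectrum}
Let $V$ be an abelian group.
\begin{itemize}
\item[1.] $V\cong Q/N$ for some PACC-loop $Q$ iff $V=V_2\times V_3$, where
each $V_p$ is an elementary abelian $p$-group and $|V_p|\ne p$.
\item[2.] Let $V=\ZZ_2^r\times\ZZ_3^s$, where $r,s$ are finite and
different from $1$, and let $m$ be a positive integer. There is a PACC-loop
$Q$ with $Q/N\cong V$ and $|N|=m$ iff all of the following hold:
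\[
2\mid m \text{ if } r>0, \qquad
4\mid m \text{ if } r\in\{2,4\}, \qquad
3\mid m \text{ if } s>0 .
\]
\end{itemize}
\end{theorem}

Behind these results is a reduction of PACC-loops to groups. In a group
$G$, let $[x,y]=x\iv y\iv xy$, let longer commutators be left-normed, and
let $G'$ be the commutator subgroup.

\begin{definition}
\label{def:twist}
If $G$ is a group and $e\in G$ centralizes $G'$, then $G(e)$ is the set
$G$ with the product $x*y=xy\,[e,x,y]$.
\end{definition}

\begin{theorem}
\label{thm:embed}
Every $G(e)$ is a CC-loop. A loop $Q$ is a PACC-loop iff it embeds in some
$G(e)$ such that $[e,x,x,x]=1$ for all $x\in G$. If $Q$ is finite, then
$G$ may be chosen finite.
\end{theorem}

In \S\ref{sec:assoc}, we show that the associator $(x,y,z)$ of a CC-loop
obeys every linear relation obeyed by $(x-1)(y-1)(z-1)$ in the group ring
of a free abelian group. This yields the bounds of Theorem
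\ref{thm:exponent} in \S\ref{sec:exp}. There we also show that in any
CC-loop, the square of a weak inverse property element is nuclear; this was
known for the fourth power (\cite{KK}, Theorem 4.19). In
\S\ref{sec:cubes}, we find all the linear relations which
power-associativity imposes on associators, and in \S\ref{sec:ext} we use
them to prove Theorem \ref{thm:embed}.

In \S\ref{sec:free}, we describe the free CC-loops and the free PACC-loops,
and deduce that both equational theories are decidable. Theorem
\ref{thm:spectrum} is proved in \S\ref{sec:orders}. The sharpness in
Theorem \ref{thm:exponent} follows from Theorem \ref{thm:spectrum} and
Corollary \ref{coro:size}. In \S\ref{sec:moufang}, we prove Conjecture 4.8
of \cite{KK} on Moufang elements. Numbered references to \cite{KK} follow
its arXiv version.

\section{Associators}
\label{sec:assoc}

For elements of a loop, define $c\riv$, the permutation $T_x$, and the
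\emph{associator} $(x,y,z)$ by
\[
cc\riv=1, \qquad yx=x\cdot yT_x, \qquad xy\cdot z=(x\cdot yz)\cdot(x,y,z).
\]
An element $c$ is \emph{Moufang} iff $c(xy\cdot c)=cx\cdot yc$ for all
$x,y$. It is a \emph{weak inverse property (WIP) element} iff
$c(xc)\riv=x\riv$ for all $x$. The sets of these elements are denoted by
$M(Q)$ and $W(Q)$, and $Q$ is \emph{WIP} iff $W(Q)=Q$.

Besides Theorem \ref{thm:basarab}, we need the following facts. They are
Lemmas 2.5, 2.6, 2.8, 2.9(1), 1.3 and Corollary 4.3 of \cite{KK}, and go
back in part to \cite{KKP, KUN}.

\begin{lemma}
\label{lem:known}
In a CC-loop $Q$:
\begin{itemize}
\item[1.] $A\le Z(N)$ and $A\normal Q$, so that $Q/A$ is a group.
\item[2.] $(x,y,z)$ is symmetric in $x,y,z$ and depends only on $xN,yN,zN$.
\item[3.] $(xy,z,u)=(x,z,u)T_y\cdot(y,z,u)$.
\item[4.] $\sbl{c}$ is a group iff $(c,c,c)=1$.
\item[5.] $c\in M(Q)$ iff $(x,c,c\riv)=1$ for all $x$.
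\end{itemize}
\end{lemma}

To recognize CC-loops, we use a version of (\cite{KK}, Lemma 2.8).

\begin{lemma}
\label{lem:criterion}
Let $x\mapsto\bar x$ be a homomorphism from a loop $Q$ to an abelian group.
If $(x,y,z)$ is a symmetric function of $\bar x,\bar y,\bar z$, then $Q$ is
a CC-loop.
\end{lemma}

\begin{proof}
The elements $u=z\ld(yz)$ and $v=(zy)/z$ satisfy $\bar u=\bar v=\bar y$.
Thus $xz\cdot u=(x\cdot zu)(x,z,u)=(x\cdot yz)(x,y,z)=xy\cdot z$, which is
\textsc{RCC}. Also,
$(v\cdot zx)(v,z,x)=vz\cdot x=zy\cdot x=(z\cdot yx)(z,y,x)$,
and cancelling the associators gives \textsc{LCC}.
\end{proof}

Now let $Q$ be a CC-loop, and set $V=Q/N$. From $nx=x\cdot nT_x$ we see
that $T_x$ induces an automorphism of $N$, and that $T_xT_y=T_{xy}$ on $N$.
The standard generators of the left and right inner mapping groups fix $N$
pointwise, so a subgroup $H\le N$ is normal in $Q$ whenever $HT_x=H$ for
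all $x$.

By Lemma \ref{lem:known}(1), the $T_x$ make $A$ into a $V$-module. We write
this module additively, with scalars on the left. The associator then
becomes a symmetric map $\phi:V^3\to A$, whose values generate $A$, and
\begin{equation}
\label{eq:der}
\phi(xy,z,u)=y\,\phi(x,z,u)+\phi(y,z,u).
\end{equation}
Since $xy=yx$ in $V$, this implies
\begin{equation}
\label{eq:swap}
(y-1)\,\phi(x,z,u)=(x-1)\,\phi(y,z,u).
\end{equation}
By the definition of the nucleus, $\phi$ is \emph{nondegenerate}: if
$\phi(c,y,z)=0$ for all $y,z$, then $c=1$ in $V$.

The following notation is used throughout. $\Gamma$ is a free abelian
group, written multiplicatively, with a linearly ordered basis $\{g_i\}$.
$S=\ZZ\Gamma$ is its group ring, and $I$ is the augmentation ideal of $S$.
Thus $I^3$ is spanned additively by the products $(x-1)(y-1)(z-1)$ with
$x,y,z\in\Gamma$.

Set $X_i=g_i-1$, and let $\idm$ be the ideal generated by the $X_i$ in the
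polynomial ring $P$ which they generate over $\ZZ$. We get $S$ from $P$,
and $I^3$ from $\idm^3$, by inverting the $g_i$. The $g_i$ are already
invertible modulo $\idm^3$, so $S/I^3\cong P/\idm^3$. In particular,
$S/I^3$ is torsion-free.

\begin{lemma}
\label{lem:transfer}
Let $Q$ be a CC-loop, and view $A$ as an $S$-module by means of a
homomorphism $\pi:\Gamma\to V$. Then there is an $S$-linear map
$\Phi:I^3\to A$ such that
\[
\Phi\big((x-1)(y-1)(z-1)\big)=\phi(\pi x,\pi y,\pi z)
\]
for all $x,y,z\in\Gamma$. If $\pi$ is onto, then so is $\Phi$.
\end{lemma}

\begin{proof}
The monomials of degree $d\ge3$ form a $\ZZ$-basis of $\idm^3$. Define
\[
\Phi(X_{i_1}\cdots X_{i_d})
=X_{i_4}\cdots X_{i_d}\,\phi(\pi g_{i_1},\pi g_{i_2},\pi g_{i_3}).
\]
The right side is unchanged if we permute the first three indices, or
permute the remaining ones. By \eqref{eq:swap}, it is also unchanged if we
interchange $i_1$ and $i_4$. So $\Phi$ is well-defined on $\idm^3$, and it
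is clearly $P$-linear. Since the $g_i$ act invertibly on $A$, it extends to
an $S$-linear map on $I^3$.

The two sides of the asserted equation agree when $x,y,z$ are basis
elements. Both satisfy the rule $\delta(xx')=x'\delta(x)+\delta(x')$ in
each variable, since $xx'-1=x'(x-1)+(x'-1)$. The set on which two such maps
$\delta$ agree is a subgroup, so we may extend the equation to $\Gamma$ one
variable at a time. The last statement is clear.
\end{proof}

The treatment of nuclear associators as cochains goes back to Eilenberg and
MacLane \cite{EM}, and associator maps of extra loops are built from their
values on a basis in (\cite{KKE}, \S7). The commutative algebra in Lemma
\ref{lem:transfer} is a case of the theorem of Micali \cite{MI} that the
symmetric and Rees algebras of an ideal generated by a regular sequence
coincide.

\section{Exponents}
\label{sec:exp}

The results of this section all come from one computation.

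\begin{lemma}
\label{lem:polar}
Let $\idk$ be an ideal of $S$, and fix $c\in\Gamma$ and $w\in S$. If
$w(x-1)(cx-1)\in\idk$ for all $x\in\Gamma$, then $w(c+1)I^2\subseteq\idk$.
\end{lemma}

\begin{proof}
Work modulo $\idk$. Let $h(x)=x\iv(x-1)(cx-1)=cx+x\iv-c-1$, so that
$wh(x)\equiv0$. Fix $x,y\in\Gamma$, and set $t=w(x-1)(y-1)$. Since
\[
h(xy)-h(x)-h(y)=(x-1)(y-1)(c+x\iv y\iv),
\]
we have $t(c+x\iv y\iv)\equiv0$. Multiplying by $cxy$ gives
$t(cx\cdot cy+c)\equiv0$. But the hypothesis also gives
$t\,cx\equiv t\equiv t\,cy$. Hence $t(1+c)\equiv0$.
\end{proof}

\begin{theorem}
\label{thm:wip}
In a CC-loop $Q$, an element $c$ is WIP iff $(c,x,cx)=1$ for all $x$. In
that case, $c^2\in N$.
\end{theorem}

\begin{proof}
We have $1=xc\cdot(xc)\riv=(x\cdot c(xc)\riv)\cdot(x,c,(xc)\riv)$. So $c$
is WIP iff $(x,c,(xc)\riv)=1$ for all $x$. By \eqref{eq:der},
$\phi(v\iv,y,z)=-v\iv\phi(v,y,z)$, and the first statement follows.

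Now take $\pi:\Gamma\to V$ onto, and use the letter $c$ also for a preimage
of $cN$. The ideal $\idk=\ker\Phi$ contains every $(c-1)(x-1)(cx-1)$. By
Lemma \ref{lem:polar}, it contains $(c^2-1)I^2$. Thus $\phi(c^2,x,y)=0$ for
all $x,y$.
\end{proof}

\begin{definition}
$J$ is the ideal of $S$ generated by all $(x-1)^3$ with $x\in\Gamma$.
\end{definition}

If $Q$ is a PACC-loop, then $J\subseteq\ker\Phi$ by Lemma
\ref{lem:known}(4). We shall use the identities
\begin{equation}
\label{eq:cube}
(c-1)^3=(c^3-1)-3c(c-1)=(c-3)(c^2-1)+4(c-1).
\end{equation}

\begin{lemma}
\label{lem:J}
For all $c,x\in\Gamma$, the ideal $J$ contains the element
$3(c-1)(x-1)(cx-1)$, and also the ideals
\[
3(c^2-1)I^2,\qquad (c^6-1)I^2,\qquad 12I^3,\qquad 4(c^3-1)I^2 .
\]
\end{lemma}

\begin{proof}
Since $cx-1=(c-1)+c(x-1)$,
\[
(cx-1)^3-(c-1)^3-c^3(x-1)^3=3c(c-1)(x-1)(cx-1),
\]
which proves the first claim. Lemma \ref{lem:polar}, with $w=3(c-1)$, now
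gives $3(c^2-1)I^2\subseteq J$. The other three inclusions follow in turn
from these instances of \eqref{eq:cube}:
\begin{align*}
c^6-1&=(c^2-1)^3+3c^2(c^2-1),\\
12(c-1)&=3(c-1)^3-3(c-3)(c^2-1),\\
4(c^3-1)&=4(c-1)^3+12c(c-1). \qedhere
\end{align*}
\end{proof}

Applying $\Phi$, with $\pi$ onto, we get the bounds in Theorem
\ref{thm:exponent}:

\begin{corollary}
\label{coro:bounds}
In a PACC-loop, $c^6\in N$ for all $c$, and $12A=0$.
\end{corollary}

So for a PACC-loop we may write $V=V_2\times V_3$ and $A=A_2\oplus A_3$,
where $V_p$ is an elementary abelian $p$-group, $4A_2=0$, and $3A_3=0$. In
the next lemma, $x_p$ denotes the component of $x\in V$ in $V_p$.

\begin{lemma}
\label{lem:split}
In a PACC-loop:
\begin{itemize}
\item[1.] $\phi(c,y,z)\in A_p$ whenever $c\in V_p$.
\item[2.] $\phi(x,y,z)=\phi(x_2,y_2,z_2)+\phi(x_3,y_3,z_3)$.
\item[3.] $V_3$ acts trivially on $A_2$, and $V_2$ acts trivially on $A_3$.
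\item[4.] The restriction of $\phi$ to each $V_p$ is nondegenerate.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $V_2$ are cubes and elements of $V_3$ are squares, so (1)
follows from Lemma \ref{lem:J}. Let $c\in V_2$ and $d\in V_3$. By (1),
$\phi(c,d,z)\in A_2\cap A_3=0$ for all $z$. Then \eqref{eq:swap} gives
\begin{equation}
\label{eq:trivial}
(d-1)\phi(c,y,z)=(y-1)\phi(c,d,z)=0,
\end{equation}
and likewise $(c-1)\phi(d,y,z)=0$. By \eqref{eq:der}, it follows that
$\phi(x,y,z)=\phi(x_2,y,z)+\phi(x_3,y,z)$. Expanding the other two
variables in the same way, and discarding the mixed terms, we get (2). By
(1) and (2), $A_p$ is generated by the values of $\phi$ on $V_p$. So (3)
follows from \eqref{eq:trivial} and its counterpart, and (4) is immediate
from (2).
\end{proof}

\begin{corollary}
\label{coro:subdirect}
If $Q$ is a PACC-loop, then $W(Q)=\{c: c^2\in N\}$. Moreover, $Q$ is a
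subdirect product of the WIP loop $Q/A_3$ and the loop $Q/A_2$, in which
all cubes are nuclear.
\end{corollary}

\begin{proof}
If $c\in V_2$, then $\phi(c,x,cx)$ lies in $A_2$, and is annihilated by $3$
by Lemma \ref{lem:J}, so it is $0$. With Theorem \ref{thm:wip}, this
identifies $W(Q)$. The submodules $A_2,A_3$ are normal in $Q$ and intersect
trivially. By Lemma \ref{lem:split}(1), squares are nuclear in $Q/A_3$ and
cubes are nuclear in $Q/A_2$.
\end{proof}

\section{The Ideal of Cubes}
\label{sec:cubes}

We now compute $J$ exactly. Let $\ida_2$ be the ideal of $S$ generated by
$4$ and all $x^2-1$, and let $\ida_3$ be the ideal generated by $3$ and all
$x^3-1$, where $x\in\Gamma$. The quotients are the group rings
\[
\Lambda_2=S/\ida_2=\ZZ_4[\Gamma/\Gamma^2],
\qquad
\Lambda_3=S/\ida_3=\ZZ_3[\Gamma/\Gamma^3].
\]
By \eqref{eq:cube}, $J\subseteq\ida_2$ and $\ida_3=J+3S$.

\begin{lemma}
\label{lem:exact}
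$3(I^3\cap\ida_2)\subseteq J$ and $4(I^3\cap\ida_3)\subseteq J$.
Consequently, $J=I^3\cap\ida_2\cap\ida_3$.
\end{lemma}

\begin{proof}
Let $t\in I^3\cap\ida_3$, and write $t=j+3u$ with $j\in J$ and $u\in S$.
Then $3u\in I^3$, so $u\in I^3$ because $S/I^3$ is torsion-free. Hence
$4t\in J+12I^3=J$.

For $\ida_2$, let $J'=\{t\in I^3:3t\in J\}$. This is an ideal, and
$J'\subseteq\ida_2$ since $t=4t-3t$. By Lemma \ref{lem:J}, $J'$ contains
\[
J,\qquad 4I^3,\qquad (x^2-1)I^2,\qquad (x-1)(y-1)(xy-1)
\]
for all $x,y\in\Gamma$. Work modulo $J'$. Each $g_i\iv$ acts on $I^3/J'$ as
$g_i$ does, so $I^3/J'$ is spanned additively by the monomials of degree at
least $3$ in the $X_i$. Since $g_i^2-1=X_i^2+2X_i$, we have
\begin{equation}
\label{eq:reduce}
X_i^2u\equiv-2X_iu \qquad (u\in I^2).
\end{equation}
Thus the square-free monomials of degree at least $3$, together with the
monomials of degree exactly $3$, already span.

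Now $X_i^3\equiv0$, so \eqref{eq:reduce} gives
$2X_i^2X_j\equiv-X_i^3X_j\equiv0$, and then
$X_i^2X_j^2\equiv-2X_iX_j^2\equiv0$. Also,
\[
0\equiv X_iX_j(g_ig_j-1)=X_i^2X_j+X_iX_j^2+X_i^2X_j^2,
\]
so $X_i^2X_j\equiv X_iX_j^2$. Therefore every $t\in I^3$ is congruent to a
finite sum
\begin{equation}
\label{eq:normal}
\sum_{i<j}a_{ij}X_i^2X_j+\sum_{|B|\ge3}b_B\prod_{i\in B}X_i ,
\end{equation}
with $a_{ij}\in\{0,1\}$ and $b_B\in\{0,1,2,3\}$.

The square-free monomials of all degrees form a $\ZZ_4$-basis of
$\Lambda_2$, and $X_i^2X_j=2X_iX_j$ in $\Lambda_2$. So distinct sums
\eqref{eq:normal} have distinct images in $\Lambda_2$. If $t\in\ida_2$,
then all coefficients vanish, and $t\in J'$. This proves the first
inclusion. The last statement follows from $t=4t-3t$.
\end{proof}

\begin{corollary}
\label{coro:count}
If $\Gamma$ has finite rank $n$, then
\[
I^3/J\;\cong\;
\ZZ_2^{\binom n2}\times
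\ZZ_4^{\,2^n-1-n-\binom n2}\times
\ZZ_3^{\,3^n-\binom{n+2}2}.
\]
\end{corollary}

\begin{proof}
By the lemma, $I^3/J$ is a subdirect product of the images of $I^3$ in
$\Lambda_2$ and $\Lambda_3$. These have coprime orders, so the product is
direct. The first image is given by \eqref{eq:normal}. The ring $\Lambda_3$
is $\ZZ_3[X_1,\dots,X_n]/(X_1^3,\dots,X_n^3)$. Its $3^n$ nonzero monomials
form a basis, and the second image is spanned by all but the
$\binom{n+2}2$ of degree at most $2$.
\end{proof}

\section{Twisted Groups}
\label{sec:ext}

In this section we prove Theorem \ref{thm:embed}. For other constructions
of conjugacy closed loops by modifying a group product, in nilpotency class
two, see Cs\"org\H{o} and Dr\'apal \cite{CD}. We need the following
identity, valid in any commutative ring:
\begin{multline}
\label{eq:cocycle}
z(x-1)(y-1)+(xy-1)(z-1)-(y-1)(z-1)-(x-1)(yz-1)\\
=(x-1)(y-1)(z-1).
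\end{multline}

\begin{lemma}
\label{lem:twist}
If $e\in G$ centralizes $G'$, then $G(e)$ is a CC-loop with associators
$(x,y,z)=[e,x,y,z]$. It is a PACC-loop iff $[e,x,x,x]=1$ for all $x$.
\end{lemma}

\begin{proof}
Let $E$ be the normal closure of $e$. It centralizes $G'$. It is abelian,
because $e$ commutes with each conjugate $e[e,g]$. Thus $E$ is a module for
the abelian group $\bar G=G/C_G(E)$. In additive notation,
$[a,x]=(\bar x-1)a$ for $a\in E$, so that
\[
f(x,y):=[e,x,y]=(\bar x-1)(\bar y-1)e .
\]
The map $x\mapsto\bar x$ is also a homomorphism for $*$. In the equation
$x*y=w$, any two of $x,y,w$ determine $\bar x$ and $\bar y$, hence
$f(x,y)$, and hence a unique value for the third. So $G(e)$ is a loop with
identity $1$. In $G$, we have
\[
(x*y)*z=xyz\cdot f(x,y)^z f(xy,z),\qquad
x*(y*z)=xyz\cdot f(y,z)f(x,yz).
\]
Since $g*a=ga$ for $a\in E$, \eqref{eq:cocycle} shows that
$(x,y,z)=(\bar x-1)(\bar y-1)(\bar z-1)e$. Now apply Lemmas
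\ref{lem:criterion} and \ref{lem:known}(4).
\end{proof}

\begin{example}
\label{ex:affine}
Let $K$ be a commutative ring with $1$, and let $H\le K^\times$. Take $G$
to be the affine group $H\ltimes K$, and take $e=(1,1)$. We get a CC-loop
$C(K,H)$ on $H\times K$, with product
\[
(x,a)*(y,b)=\big(xy,\;ya+b+(x-1)(y-1)\big).
\]
The associator of $(x,a),(y,b),(z,c)$ is $(1,(x-1)(y-1)(z-1))$. CC-loops
built in this way from a ring and a group of units are not new; compare
\cite{GR}, and the loops of order $pq$ in \cite{DRA2, KUN}. By
\eqref{eq:cube}, $C_p:=C(\Lambda_p,\Gamma/\Gamma^p)$ is a PACC-loop for
$p=2,3$.
\end{example}

The converse depends on writing the associator of an arbitrary PACC-loop in
the same form.

\begin{lemma}
\label{lem:module}
Let $Q$ be a PACC-loop. Then there are a $V$-module $E$ containing $A$ and
an element $e\in E$ such that $\phi(x,y,z)=(x-1)(y-1)(z-1)e$ for all
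$x,y,z\in V$. If $Q$ is finite, then so is $E$.
\end{lemma}

\begin{proof}
For each $p\in\{2,3\}$ separately, apply Lemma \ref{lem:transfer} with
$\pi$ taking the basis of $\Gamma$ bijectively to a basis of $V_p$. The
corresponding rings are $\Lambda_2=\ZZ_4[V_2]$ and $\Lambda_3=\ZZ_3[V_3]$.
The map $\Phi$ has values in $A_p$ and vanishes on $J$, so by Lemma
\ref{lem:exact}, it vanishes on $I^3\cap\ida_p$. It therefore induces a
$V_p$-linear map $\Phi_p:D_p\to A_p$, where $D_p$ is the image of $I^3$ in
$\Lambda_p$.

Let $\Lambda=\Lambda_2\times\Lambda_3$, and regard $x\in V$ as the unit
$(x_2,x_3)$ of this ring. Define $\Psi:D_2\times D_3\to A$ by
$\Psi(t_2,t_3)=\Phi_2(t_2)+\Phi_3(t_3)$. By Lemma \ref{lem:split}, $\Psi$
is $V$-linear, and it maps $(x-1)(y-1)(z-1)$ to $\phi(x,y,z)$. Set
\[
E=(A\oplus\Lambda)\,\big/\,\{(\Psi(t),-t):t\in D_2\times D_3\},
\]
and let $e$ be the image of $(0,1)$. Then $A$ embeds in $E$, and the
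required equation holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
By Lemma \ref{lem:twist}, it only remains to embed a given PACC-loop $Q$.
Take $E$ and $e$ from Lemma \ref{lem:module}. For $x\in Q$, write
$\bar x=xN$, and set $f(x,y)=(\bar x-1)(\bar y-1)e$. Let $G$ be $Q\times E$
modulo the equivalence relation $(xa,u)\sim(x,a+u)$, where $a\in A$. Denote
the class of $(x,u)$ by $\{x,u\}$, and define
\[
\{x,u\}\{y,v\}=\{xy,\;\bar yu+v-f(x,y)\}.
\]
This is well-defined, because $xa\cdot y=xy\cdot aT_y$ and
$x\cdot ya=xy\cdot a$ for $a\in A$.

Let $b=\bar y\bar zu+\bar zv+w$. The two products of $\{x,u\}$, $\{y,v\}$,
$\{z,w\}$ are
\[
\{xy\cdot z,\;b-\bar zf(x,y)-f(xy,z)\}
\quad\text{and}\quad
\{x\cdot yz,\;b-f(y,z)-f(x,yz)\}.
\]
They are equal by \eqref{eq:cocycle}, since
$xy\cdot z=(x\cdot yz)(x,y,z)$ and
$\phi(\bar x,\bar y,\bar z)=(\bar x-1)(\bar y-1)(\bar z-1)e$. Also,
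$\{1,0\}$ is an identity element, and $\{x,u\}$ has a right inverse of the
form $\{x\riv,v\}$. So $G$ is a group, and it is finite if $Q$ is.

Identify $u\in E$ with $\{1,u\}$. Then $E$ is an abelian normal subgroup of
$G$, and conjugation by $\{y,v\}$ acts on it as $\bar y$. Hence $e$
centralizes $G'$. For $g=\{x,u\}$, we have
$[e,g,g,g]=(\bar x-1)^3e=\phi(\bar x,\bar x,\bar x)=0$. Finally,
\[
\{x,0\}*\{y,0\}=\{xy,-f(x,y)\}\{1,f(x,y)\}=\{xy,0\}.
\]
The map $x\mapsto\{x,0\}$ is one-to-one because $A$ embeds in $E$, so it
embeds $Q$ in $G(e)$.
\end{proof}

\begin{example}
Without power-associativity, a CC-loop need not embed in any $G(e)$. If
$x*x=y*y=1$ in $G(e)$, then $\bar x^2=\bar y^2=1$, so $(x,x,y)$ and
$(x,y,y)$ both equal $-2(\bar x-1)(\bar y-1)e$. In the CC-loop of order
$16$ in Table 1 of \cite{KK}, the elements $4$ and $8$ both square to the
identity, but $(4,4,8)$ is trivial and $(4,8,8)$ is not.
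\end{example}

\section{Free Loops}
\label{sec:free}

The PACC-loops form a variety by Lemma \ref{lem:known}(4). Let $F$ be the
free group on the basis $\{g_i\}$ of $\Gamma$. The next theorem is modelled
on the Magnus embedding \cite{MA} in group theory.

\begin{theorem}
\label{thm:free}
With the notation of Example \ref{ex:affine}:
\begin{itemize}
\item[1.] The elements $(g_i,(g_i,0))$ of $F\times C(S,\Gamma)$ freely
generate a free CC-loop. Its associator subloop is isomorphic to $I^3$.
\item[2.] The elements $(g_i,(g_i,0),(g_i,0))$ of $F\times C_2\times C_3$
freely generate a free PACC-loop. Its associator subloop is isomorphic to
$I^3/J$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q$ be the free loop on $\{g_i\}$ in the variety concerned, and let
$\theta$ be the homomorphism taking each $g_i$ to the listed element. Since
$Q/A$ is a group generated by the $g_i$, the natural map $Q/A\to F$ is an
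isomorphism. So $\ker\theta\le A$.

Let $x\mapsto\bar x$ be the natural map from $Q$ onto $\Gamma$, and define
$\pi:\Gamma\to V$ by $\pi g_i=g_iN$. Then $\pi\bar x=xN$ for all $x\in Q$.
The map $\Phi:I^3\to A$ of Lemma \ref{lem:transfer} is onto, and takes
$(\bar x-1)(\bar y-1)(\bar z-1)$ to $(x,y,z)$. Since $\theta$ preserves
associators, and these products span $I^3$, Example \ref{ex:affine} shows
that for all $t\in I^3$,
\[
\theta\Phi(t)=
\begin{cases}
(1,(1,t)) & \text{in case 1},\\
(1,(1,t+\ida_2),(1,t+\ida_3)) & \text{in case 2}.
\end{cases}
\]
In case 1, $\theta\Phi$ is one-to-one. In case 2, its kernel is $J$ by
Lemma \ref{lem:exact}, and $J\subseteq\ker\Phi$. In both cases
$\ker\theta\Phi=\ker\Phi$, so $\theta$ is one-to-one on $A$, and $A$ is as
stated.
\end{proof}

\begin{corollary}
\label{coro:size}
If $Q$ is an $n$-generated PACC-loop, then $A(Q)$ is a quotient of the
finite group in Corollary \ref{coro:count}. It is isomorphic to that group
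if $Q$ is free of rank $n$; in that case, its exponent is exactly $12$ when
$n\ge3$.
\end{corollary}

\begin{corollary}
\label{coro:identities}
A loop identity holds in all CC-loops iff it holds in all groups and in the
single loop $C(\QQ,\QQ^\times)$. Free CC-loops and free PACC-loops are
residually finite, and the equational theories of both varieties are
decidable.
\end{corollary}

\begin{proof}
Suppose that an identity holds in all groups but fails in some CC-loop. By
Theorem \ref{thm:free}, its two sides, evaluated at the elements $(g_i,0)$
of $C(S,\Gamma)$, differ by a nonzero Laurent polynomial in the second
coordinate. Choose nonzero rational values for the $g_i$ at which this
polynomial does not vanish. Then the identity fails in
$C(\QQ,\QQ^\times)$. It also fails in the finite loop
$C(\ZZ_p,\ZZ_p^\times)$ for all large primes $p$.

This proves the first statement and, since $F$ is residually finite, it
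shows that free CC-loops are residually finite. For PACC-loops, note that
an identity involves only finitely many variables, and that $C_2$ and $C_3$
are finite when $\Gamma$ has finite rank. Finally, the operations of the
loops in Theorem \ref{thm:free} are computable in finite rank, which gives
decidability.
\end{proof}

\section{Orders}
\label{sec:orders}

Here we prove Theorem \ref{thm:spectrum}. We begin with the restrictions.
The case $V\cong\ZZ_2^2$ of part 3 below is in (\cite{KK}, Lemma 5.10).

\begin{lemma}
\label{lem:necessary}
Let $Q$ be a PACC-loop, and let $p\in\{2,3\}$.
\begin{itemize}
\item[1.] $|V_p|\ne p$.
\item[2.] If $V_p\ne1$, then $N$ contains an element of order $p$.
\item[3.] If $Q$ is finite and $|V_2|\in\{4,16\}$, then $4\mid|N|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $V_p=\sbl{c}$, then $\phi(c,c,c)=0$ and \eqref{eq:der} show that $\phi$
vanishes on $V_p$, so $V_p=1$ by Lemma \ref{lem:split}(4). This proves (1).
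If $V_p\ne1$, then $A_p\ne0$ by Lemma \ref{lem:split}(1)(4), which proves
(2).

For (3), suppose that $|N|$ is twice an odd number. Then $|A_2|=2$, so $V$
acts trivially on $A_2$, and $\phi$ restricts to a nondegenerate symmetric
trilinear form on the $\ZZ_2$-vector space $V_2$. We claim that this form
is alternating.

The elements of odd order in $N$ form a characteristic subgroup $O$ of
index $2$. Thus $O\normal Q$, and $N/O$ is a central subloop of $Q/O$ of
order $2$. Fix $x,y\in Q$ with $xN\in V_2$, and compute in $Q/O$. Let
$u=(x,x,y)$, and define $k$ by $xy=yx\cdot k$. Then $x^2,u,k\in N/O$, and
by the symmetry of associators,
\[
x^2y=(x\cdot xy)u=(x\cdot yx)ku=(xy\cdot x)k=(yx\cdot x)k^2
=(yx^2)u=(x^2y)u .
\]
So in $Q$, we have $(x,x,y)\in O\cap A_2=\{1\}$, proving the claim.

An alternating trilinear form in dimension $2$ is zero. In dimension $4$,
such forms make up a space of dimension $4$, so each of them is
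$\det(v,x,y,z)$ for some vector $v$. This is zero if $v=0$, and has $v$ in
its radical otherwise. In each case we contradict nondegeneracy.
\end{proof}

For the examples, we use the central extensions of (\cite{KK}, \S7). Let
$U$ and $Z$ be additive abelian groups, and let $f:U\times U\to Z$ satisfy
$f(x,0)=f(0,x)=0$. Then $U\ltimes_fZ$ is the loop on $U\times Z$ with
product $(x,a)(y,b)=(x+y,a+b+f(x,y))$. The associator of
$(x,a),(y,b),(z,c)$ is $(0,\AAA_f(x,y,z))$, where
\[
\AAA_f(x,y,z)=f(x,y)+f(x+y,z)-f(y,z)-f(x,y+z).
\]
Call $f$ \emph{suitable} iff $\AAA_f$ is symmetric and nondegenerate, and
$\AAA_f(x,x,x)=0$ for all $x$. In that case, by Lemmas \ref{lem:criterion}
and \ref{lem:known}(4), $U\ltimes_fZ$ is a PACC-loop with nucleus
$\{0\}\times Z$.

\begin{lemma}
\label{lem:sufficient}
There is a suitable $f:U\times U\to Z$ in each of these cases:
\begin{itemize}
\item[1.] $Z=\ZZ_3$, and $U$ is a $\ZZ_3$-space of dimension at least $2$.
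\item[2.] $Z=\ZZ_2$, and $U$ is a $\ZZ_2$-space of dimension $3$ or at
least $5$.
\item[3.] $Z=\ZZ_4$, and $U$ is a $\ZZ_2$-space of dimension $2$ or $4$.
\end{itemize}
Infinite dimensions are allowed in \textup{(1)} and \textup{(2)}.
\end{lemma}

\begin{proof}
If we have suitable maps on groups $U_j$, all with values in $Z$, then
their sum is suitable on $\bigoplus_jU_j$. So it is enough to treat
dimensions $2$ and $3$ in (1), odd dimensions $\ge3$ in (2), and dimension
$2$ in (3). Let $e_1,e_2,\dots$ be a basis of $U$, and let $x_i$ denote the
coordinates of $x$.

For $Z=\ZZ_p$ with $p\in\{2,3\}$, the map $f(x,y)=x_ix_jy_k$ has
$\AAA_f=(x_iy_j+x_jy_i)z_k$. So for
\[
f_{ijk}(x,y)=x_ix_jy_k+x_jx_ky_i+x_kx_iy_j,
\]
the associator map is the sum of $x_ay_bz_c$ over the six rearrangements
$(a,b,c)$ of the list $(i,j,k)$, counted with multiplicity. This is
symmetric, and its value at $(x,x,x)$ is $6x_ix_jx_k=0$.

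In dimension $2n+1\ge3$, take $f=\sum_{j=1}^nf_{1,2j,2j+1}$. It is suitable
for either $p$, because
\[
\AAA_f(x,e_2,e_3)=x_1,\quad
\AAA_f(x,e_1,e_{2j})=x_{2j+1},\quad
\AAA_f(x,e_1,e_{2j+1})=x_{2j}.
\]
For $p=3$ and dimension $2$, take $f=f_{112}$. Then
$\AAA_f(x,e_1,e_2)=2x_1$ and $\AAA_f(x,e_1,e_1)=2x_2$.

For (3), we use the loop $Q_{0,0}$ of (\cite{KK}, \S8). Regard the
coordinates as elements $0,1$ of $\ZZ_4$, so that
$(x+y)_i=x_i+y_i-2x_iy_i$, and take
\[
f(x,y)=x_2y_1+2x_1x_2y_2+2x_1y_1y_2 .
\]
The three terms contribute, respectively,
\[
2(x_2y_2z_1+x_2y_1z_1),\qquad
2(x_1y_2z_2+x_2y_1z_2),\qquad
2(x_1y_1z_2+x_1y_2z_1)
\]
to $\AAA_f$. The sum is symmetric, and its value at $(x,x,x)$ is
$12x_1x_2=0$. Also, $\AAA_f(x,e_2,e_2)=2x_1$ and $\AAA_f(x,e_1,e_1)=2x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The conditions are necessary by Corollary \ref{coro:bounds} and Lemma
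\ref{lem:necessary}. Conversely, for each nontrivial $V_p$, Lemma
\ref{lem:sufficient} gives a PACC-loop whose quotient by the nucleus is
$V_p$. The nucleus has order $4$ if $p=2$ and $|V_2|\in\{4,16\}$, and has
order $p$ otherwise. The direct product of these loops proves (1). For (2),
the order $m_0$ of its nucleus divides $m$, and we take a further direct
product with a group of order $m/m_0$.
\end{proof}

\section{Moufang Elements}
\label{sec:moufang}

Kinyon and Kunen conjectured that $M(Q)$ fails to be a subloop in some
PACC-loop $Q$ (\cite{KK}, Conjecture 4.8). By Lemma \ref{lem:known}(5) and
\eqref{eq:der}, $M(Q)$ is the preimage in $Q$ of
\[
M=\{c\in V:\phi(c,c,x)=0\text{ for all }x\}.
\]

\begin{example}
\label{ex:81}
Let $Q=\ZZ_3^3\ltimes_f\ZZ_3$, with $f=f_{123}$ as in the proof of Lemma
\ref{lem:sufficient}. This is a PACC-loop of order $81$, and
\[
\AAA_f(c,c,x)=2(c_2c_3x_1+c_1c_3x_2+c_1c_2x_3).
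\]
So $(c,a)$ is Moufang iff $c$ has at most one nonzero coordinate. In
particular, $(e_1,0)$ and $(e_2,0)$ are Moufang, but their product is not.
\end{example}

\begin{theorem}
\label{thm:moufang}
There is a PACC-loop $Q$ of finite order $n$ in which $M(Q)$ is not a
subloop iff $81\mid n$.
\end{theorem}

\begin{proof}
If $81\mid n$, take the direct product of Example \ref{ex:81} with a group.

For the converse, Lemma \ref{lem:split} gives $M=M_2\times M_3$, where
$M_p=M\cap V_p$. First, $M_2$ is always a subgroup. To see this, fix
$c,d\in M_2$ and $x\in V$, and lift them to $\Gamma$, where
$\pi:\Gamma\to V$ is onto. Modulo $\ker\Phi$, we have
$(c-1)^2I\equiv(d-1)^2I\equiv(c^2-1)I^2\equiv0$. Since
$cd-1=d(c-1)+(d-1)$,
\begin{align*}
(cd-1)^2(x-1)&\equiv2d(c-1)(d-1)(x-1)\\
&=d\big((c^2-1)-(c-1)^2\big)(d-1)(x-1)\equiv0 .
\end{align*}
Thus $cd\in M_2$.

Next, $M_3$ is closed under powers by \eqref{eq:der}. Suppose that it is
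not a subgroup. Then it contains elements $c,d$ with $|\sbl{c,d}|=9$. Every
triple from $\{c,d\}$ has a repeated entry, so $\phi$ vanishes on these
triples, and hence on $\sbl{c,d}$. By Lemma \ref{lem:split}(4),
$V_3\ne\sbl{c,d}$, so $27\mid|V|$. Also, $3\mid|N|$ by Lemma
\ref{lem:necessary}(2). Therefore $81\mid|Q|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BAS2} A. S. Basarab,
On a class of $G$-loops (Russian),
\textit{Mat. Issled.} \textbf{3} (1968), no.~2 (8), 72--77.

\bibitem{BAS} A. S. Basarab,
A class of LK-loops (Russian),
\textit{Mat. Issled.} \textbf{120} (1991) 3--7.

\bibitem{CD} P. Cs\"org\H{o} and A. Dr\'apal,
Left conjugacy closed loops of nilpotency class two,
\textit{Results Math.} \textbf{47} (2005) 242--265.

\bibitem{DRA1} A. Dr\'apal,
Conjugacy closed loops and their multiplication groups,
\textit{J. Algebra} \textbf{272} (2004) 838--850.

\bibitem{DRA2} A. Dr\'apal,
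Structural interactions of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} \textbf{360} (2008) 671--689.

\bibitem{DK} A. Dr\'apal and M. Kinyon,
Normality, nuclear squares and Osborn identities,
\textit{Comment. Math. Univ. Carolin.} \textbf{61} (2020) 481--500.

\bibitem{EM} S. Eilenberg and S. MacLane,
Algebraic cohomology groups and loops,
\textit{Duke Math. J.} \textbf{14} (1947) 435--463.

\bibitem{GR} E. G. Goodaire and D. A. Robinson,
A class of loops which are isomorphic to all loop isotopes,
\textit{Canad. J. Math.} \textbf{34} (1982) 662--672.

\bibitem{KKE} M. K. Kinyon and K. Kunen,
The structure of extra loops,
\textit{Quasigroups and Related Systems} \textbf{12} (2004) 39--60.

\bibitem{KK} M. K. Kinyon and K. Kunen,
Power-associative, conjugacy closed loops,
\textit{J. Algebra} \textbf{304} (2006) 679--711;
arXiv:math/0507278.

\bibitem{KKP} M. K. Kinyon, K. Kunen, and J. D. Phillips,
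Diassociativity in conjugacy closed loops,
\textit{Comm. Algebra} \textbf{32} (2004) 767--786.

\bibitem{KUN} K. Kunen,
The structure of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} \textbf{352} (2000) 2889--2911.

\bibitem{MA} W. Magnus,
On a theorem of Marshall Hall,
\textit{Ann. of Math.} \textbf{40} (1939) 764--768.

\bibitem{MI} A. Micali,
Sur les alg\`ebres universelles,
\textit{Ann. Inst. Fourier} \textbf{14} (1964), no.~2, 33--87.

\bibitem{SO} L. R. So\u{\i}kis,
On special loops (Russian), in
\textit{Voprosy Teorii Kvazigrupp i Lup} (V. D. Belousov, ed.),
Akad. Nauk Moldav. SSR, Kishinev, 1970, pp.~122--131.

\end{thebibliography}
\end{document}
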